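\documentclass[eqsecnum,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Arbitrary mirrors and the self-accelerating box paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mirrored box that floated on Unruh radiation would accelerate through
empty space with nothing pushing it. Marolf and Sorkin excluded this for
one class of mirrors, assuming free fields, thermal equilibrium, a fluid
model of the radiation, and a conjectured count of the mirror's degrees
of freedom. We remove all of these assumptions. Using only locality and
Poincar\'e symmetry with positive energy, we show that sustaining an
acceleration $a$ takes a force of at least $m_*a$. The mass $m_*>0$ is
fixed by local measurements on the box and is extensive in its area. For
a canonical scalar field we also bound the mass of any planar mirror,
solitons included, in terms of its transmission amplitude. For an opaque
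mirror of thickness $\ell$ in $3+1$ dimensions, the earlier conditional
bound $0.0456$ on the ratio of fluid buoyancy to weight is replaced by
$0.53\,(a\ell)^3$. Finally, $m_*$ bounds from below the entropy produced
when a box is dropped through a horizon.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Much of what is known about the second law in the presence of black holes
was learned by imagining boxes lowered toward a horizon \cite{Bek}. Such a
box accelerates, and an observer with acceleration $a$ finds the vacuum to
have temperature $T=a/2\pi$ \cite{U}. Unruh and Wald noticed that the
pressure of this radiation buoys up a reflecting box, so that a box of
fixed mass floats at some critical acceleration \cite{UW}. The same
reasoning applies in flat spacetime, where a floating box would gain speed
forever without fuel.

Marolf and Sorkin \cite{MS} named this the self-accelerating box paradox
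and proposed a resolution, reviewed in \cite{CHM}. They considered mirrors
that reflect by means of light internal degrees of freedom, and
conjectured that one internal field is needed for each bulk helicity state
reflected. If these fields are free and come into equilibrium with the
radiation, their heat outweighs the buoyancy computed in a fluid model.
The argument leaves out solitonic mirrors, interacting fields, walls out
of equilibrium, finite size effects, and the regime in which the radiation
itself contains boxes. They asked in particular whether a soliton that
reflects well must have a large tension.

Several related results are known. Jaekel and Reynaud found that small
motions of a mirror in $1+1$ dimensions are stable provided its mass
exceeds a value set by its reflection cutoff \cite{JR}. Ideal point
mirrors of finite mass do have runaway solutions \cite{KRW}. The mass of a
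Casimir cavity has been shown to be positive when its supports obey
classical energy conditions \cite{Bek13,CM}. Each of these works puts the
relevant property of the mirror in by hand. We know of no earlier
resolution of the paradox that covers arbitrary mirrors.

We give one in section \ref{float}. For motion along $x$, the useful
quantity is the null momentum
\begin{equation}
\Pi=H+P_x
\end{equation}
of the whole system, box and fields together. Positivity of energy in all
frames gives $\Pi\ge0$. This alone does not settle the matter, since a
floating box has zero net inertial mass and could keep $\Pi$ constant as
it speeds up. We therefore prove two strictly positive lower bounds on
$\Pi$. The first holds in any local field theory and excludes floating.
The second assumes more about the reflected field, and answers the
question about tension with explicit constants. The strategy of bounding a
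total null momentum by what can be seen in part of space is borrowed from
Wall \cite{Wall17}. Section \ref{BH} applies the first bound to the
entropy balance at a horizon, and section \ref{disc} describes what
remains open. We set $\hbar=c=k_B=1$ and work in $d+1$ dimensions.

\section{Why no box floats -- two inequalities and their consequences}
\label{float}

We regard the box, its contents and the radiation as a single state of a
quantum field theory. In the first two subsections we assume only that
observables at spacelike separation commute, and that translations and
boosts in the $(t,x)$ plane act unitarily, with positive energy in every
frame. The transverse directions may be infinite or periodic, so domain
walls are included.

\subsection{An inequality for arbitrary boxes}
\label{general}

By a {\it test} we mean a local observable $E$ with $0\le E\le1$, whose
expectation value is the probability that some detector fires. The test
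$E(u)=e^{iu\Pi}Ee^{-iu\Pi}$ is the same detector moved along a light ray,
by $u$ in $t$ and by $-u$ in $x$. Our first result is the following.

\begin{quotation}
\noindent
Let $E_1,\dots,E_N$ be tests such that $E_i(u)$ commutes with $E_j(u')$
whenever $i\ne j$ and $0\le u,u'\le s$. Put
$\Delta_i=\langle E_i(s)\rangle-\langle E_i(0)\rangle$. Then, in every
state,
\begin{equation}
\label{first}
\langle\Pi\rangle\;\ge\;\frac{1}{2s}\sum_{i=1}^N\Delta_i^2 .
\end{equation}
\end{quotation}

The proof is a passivity argument in the style of \cite{PW}: we exhibit a
local unitary that removes at least this much null momentum. For real
$\lambda_i$, define
\begin{equation}
Y=\sum_i\lambda_i\int_0^s du\,\Bigl(E_i(u)-\tfrac12\Bigr),\qquad
Z=\sum_i\lambda_i\bigl(E_i(s)-E_i(0)\bigr).
\end{equation}
A null translation of $Y$ shifts the limits of the integrals, so
$i[\Pi,Y]=Z$. Both $Y$ and $Z$ are bounded. Hence $e^{iY}$ preserves the
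domain of $\Pi$, and
\begin{equation}
\label{conj}
e^{-iY}\,\Pi\,e^{iY}=\Pi+\int_0^1d\theta\;e^{-i\theta Y}Ze^{i\theta Y}.
\end{equation}
Only terms with $i=j$ contribute to $[Z,Y]$. Since
$\|E_i(s)-E_i(0)\|\le1$ and $\|E_i(u)-\frac12\|\le\frac12$, we have
\begin{equation}
\|e^{-i\theta Y}Ze^{i\theta Y}-Z\|\le\theta\,\|[Z,Y]\|
\le\theta s\sum_i\lambda_i^2 .
\end{equation}
The left side of (\ref{conj}) is a positive operator, and therefore
\begin{equation}
0\le\langle\Pi\rangle+\sum_i\lambda_i\Delta_i+\frac s2\sum_i\lambda_i^2 .
\end{equation}
The choice $\lambda_i=-\Delta_i/s$ gives (\ref{first}).

For $N=1$ this is a speed limit of the Margolus--Levitin type \cite{ML},
and a quadratic bound for a single observable has been given by Nasr
\cite{Nasr}. What matters here is that separated tests add. Buoyancy is
proportional to area, and a bound from one test would give nothing per
unit area of a wide box. The constant $1/2$ is close to the best that
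positivity and commutativity allow.\footnote{Take $N$ independent
two-level systems, each with gap $3\pi/4s$ and in a pure state with
excitation probability $p$. The best test on each has
$\Delta^2=2p(1-p)(1+1/\sqrt2)$. As $p\to0$, the ratio
$s\langle\Pi\rangle/\sum_i\Delta_i^2$ tends to $0.69$.}

\subsection{The force on an accelerating box}
\label{force}

In the instantaneous rest frame of a box, choose tests that respond to its
presence, and choose $s$ so that the displacement carries them out through
its floor. Define
\begin{equation}
\label{mstar}
m_*=\frac1{2s}\sum_i\Delta_i^2 .
\end{equation}
The tests may look for wall material, for a soliton's profile, or for a
shortage of Unruh radiation inside. Some choice always gives $m_*>0$.
Otherwise every local expectation value would be constant along the light
rays, and no object would be present.

For a wide, uniform box, put copies of one test in causal diamonds of
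diameter $b$, centered on a transverse grid of spacing
$D>b+\sqrt{b(b+2s)}$. Points of two different displaced diamonds have
$(t-t')^2-(x-x')^2\le b(b+2s)$ and transverse separation at least $D-b$,
so they are spacelike. The mass $m_*$ per unit area is then
$\Delta^2/(2sD^{d-1})$, however wide the box is.

Now let a reference point of the box move with proper acceleration $a$, so
that its rapidity at proper time $\tau$ is $a\tau$. We say that the box
{\it stays intact} if the same tests, performed in the comoving frame,
continue to give at least the value (\ref{mstar}). A box in any steady
state has this property, whatever the temperature of its walls or
interior. The null momentum in the comoving frame is $e^{-a\tau}\Pi$.
Applying (\ref{first}) in that frame gives
\begin{equation}
\label{grow}
\langle\Pi\rangle\ge m_*e^{a\tau}.
\end{equation}
If nothing acts on the system, $\langle\Pi\rangle$ keeps its initial value
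$\Pi_0$, which is finite in a state of finite energy. The motion can then
last only for
\begin{equation}
\label{life}
\tau\le\frac1a\ln\frac{\Pi_0}{m_*}.
\end{equation}
This has the form of the fuel limit of a photon rocket with initial mass
$\Pi_0$ and final mass $m_*$.

Suppose instead that an external agent pushes on the reference point. We
represent the agent by a rapid succession of weak local operations, which
deliver momentum at the rate $F(\tau)$ and do no work in the comoving
frame. Then $d\langle\Pi\rangle/d\tau=Fe^{a\tau}$. Radiation pressure does
not appear in this equation because it is internal to the system. If the
agent stops at time $\tau$, it leaves a state of the unperturbed theory.
Inequality (\ref{grow}) applies to that state, with the tests performed on
the box just released. Thus
\begin{equation}
\label{avg}
\int_0^\tau d\tau'\,e^{-a(\tau-\tau')}F(\tau')\;\ge\;m_*-\Pi_0e^{-a\tau}.
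\end{equation}
Taking $F$ constant and $\tau\to\infty$ gives our main conclusion.

\begin{quotation}
\noindent
In any theory obeying the assumptions above, the steady force needed to
keep an intact box at acceleration $a$ satisfies
\begin{equation}
\label{main}
F\ge m_*a>0 .
\end{equation}
\end{quotation}

In the accelerated frame $F$ is weight minus buoyancy, however one chooses
to separate the two. So there is no floating point, and no range of
accelerations in which the box steadily pulls the agent along. No model of
the radiation was used. In particular the result holds when the radiation
is strongly coupled or contains box--antibox pairs.

\subsection{The mass of a mirror}
\label{mass}

The calculation that predicts floating treats the mass of a mirror and its
reflectivity as independent parameters. We now show that they are not.

Let the reflected field $\phi$ be a real scalar of mass $\mu$, with a
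canonical kinetic term and no derivative couplings. We quantize on a null
plane $t+x={\rm const}$ in the standard way \cite{BPP,Wall12}. The
operator $\Pi$ is the integral of the null-null component of the stress
tensor over this plane, and the interaction terms of $\phi$ drop out of
it. It is the sum of the free-field expression for $\phi$ and a positive
contribution from the other fields.

Take the transverse directions periodic, with large area $A$, and expand
$\phi$ in real orthonormal modes labeled by the transverse wave vector
$k$. Use $x$ as the coordinate along the light rays. For each mode put
\begin{equation}
j(x)=(\partial_x-\partial_t)\phi_k
=\int_0^\infty dp\,\sqrt{\frac p{4\pi}}\,
\bigl(ic_pe^{ipx}+{\rm h.c.}\bigr),\qquad
\Pi_k=\int_0^\infty dp\;p\,c_p^\dagger c_p=\int dx:\!j^2\!:\,,
\end{equation}
with $[c_p,c_{p'}^\dagger]=\delta(p-p')$. Then $\Pi\ge\sum_k\Pi_k$,
whatever the mirror is made of.

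Suppose the mirror meets the null plane within $|x|\le\ell/2$. For
$\gamma>0$, average $j$ over the two sides:
\begin{equation}
j_R=\sqrt{2\gamma}\int_0^\infty dy\,e^{-\gamma y}j(\ell/2+y),\qquad
j_L=\sqrt{2\gamma}\int_0^\infty dy\,e^{-\gamma y}j(-\ell/2-y).
\end{equation}
These commuting operators are correlated in the vacuum,
\begin{equation}
\label{vac}
\langle j_Lj_R\rangle_0=-\frac\gamma{2\pi}\int_0^\infty dp\,
\frac{p\,e^{-p\ell}}{(p+\gamma)^2},
\end{equation}
and a mirror weakens the correlation. We measure the loss by
\begin{equation}
J=\frac{2\pi}\gamma\Bigl(\langle j_Lj_R\rangle
-\langle j_L\rangle\langle j_R\rangle-\langle j_Lj_R\rangle_0\Bigr).
\end{equation}
Our second result gives its cost.

\begin{quotation}
\noindent
In every state, for every $\gamma>0$ and $0\le\alpha\le2/5$,
\begin{equation}
\label{second}
\langle\Pi_k\rangle\ge\frac\gamma{2\pi}
\Bigl(2\alpha J-\frac{17}{10}\,\alpha^2\Bigr).
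\end{equation}
\end{quotation}

As in the derivation of quantum energy inequalities \cite{Flan}, we find
the ground state energy of an auxiliary quadratic operator, here
$\Pi_k-2\alpha j_Lj_R$. The two averaging functions are orthonormal, so
the classical form $\int j^2-2\alpha j_Lj_R$ is positive for $|\alpha|<1$.
The ground state energy is then given by the usual Gaussian integral,
\begin{equation}
\label{gauss}
{\cal E}=\int_{-\infty}^\infty\frac{d\omega}{4\pi}\,\ln\det\left[
1-2\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix}G(\omega)\right].
\end{equation}
Here $G$ is the $2\times2$ matrix of vacuum correlators of $j_L,j_R$ at
imaginary frequency, with $\Pi_k$ playing the role of the Hamiltonian. It
obeys $G(-\omega)=G(\omega)^T$. For $\omega>0$ the corresponding
correlator of $j(x)$ and $j(x')$ is
\begin{equation}
\int_{-\infty}^\infty\frac{dp}{4\pi}\,\frac{p\,e^{ip(x-x')}}{p-i\omega}
=\frac12\delta(x-x')-\frac\omega2\,e^{-\omega(x-x')}\,\Theta(x-x').
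\end{equation}
Averaging gives
\begin{equation}
G_{LL}=G_{RR}=\frac{\gamma}{2(\omega+\gamma)},\qquad
G_{RL}=-\frac{\gamma\omega\,e^{-\omega\ell}}{(\omega+\gamma)^2},\qquad
G_{LR}=0,
\end{equation}
and hence\footnote{The sharp edges of the averaging functions are
harmless. Convolve them with a narrow probability density supported on the
side away from the mirror. This can only reduce $G_{LL}$ and $|G_{RL}|$,
so (\ref{gauss}) tends to (\ref{E}) by dominated convergence as the
smoothing is removed.}
\begin{equation}
\label{E}
{\cal E}=\int_0^\infty\frac{d\omega}{2\pi}\ln(1+w-v),\qquad
w=\frac{2\alpha\gamma\omega\,e^{-\omega\ell}}{(\omega+\gamma)^2},\qquad
v=\frac{\alpha^2\gamma^2}{(\omega+\gamma)^2}.
\end{equation}
Every state, Gaussian or not, has
$\langle\Pi_k\rangle\ge{\cal E}+2\alpha\langle j_Lj_R\rangle$. The same
holds with the connected correlator, because displacing $j$ to zero mean
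lowers $\langle\Pi_k\rangle$ by $\int dx\,\langle j\rangle^2$. Using
(\ref{vac}), we obtain
\begin{equation}
\label{full}
\langle\Pi_k\rangle\ge\frac{\alpha\gamma J}\pi
+\int_0^\infty\frac{d\omega}{2\pi}\bigl[\ln(1+w-v)-w\bigr],
\qquad|\alpha|<1 .
\end{equation}
The integral is of order $\alpha^2$, so this gives a positive bound for
any nonzero $J$. To reach (\ref{second}), note that for $\alpha\ge0$
\[
\ln(1+w-v)\ge\ln(1-v)+\ln(1+w)\ge\ln(1-v)+w-w^2/2,
\]
and that for $\alpha\le2/5$
\[
-\int_0^\infty d\omega\ln(1-v)
=\gamma\sum_{n\ge1}\frac{\alpha^{2n}}{n(2n-1)}
\le\frac{31}{30}\gamma\alpha^2,\qquad
\int_0^\infty d\omega\,\frac{w^2}2\le\frac23\gamma\alpha^2 .
\]
The two constants add to $17/10$, which completes the proof.

We next evaluate $J$ for a planar mirror at rest in its ground state,
assuming that $\phi$ is free outside the slab. Inside, the mirror may be a
soliton, a strongly coupled medium or an absorber. Put
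$\kappa^2=k^2+\mu^2$ and $Q=\sqrt{\zeta^2+\kappa^2}$. At imaginary
frequency $i\zeta$, the connected propagator between opposite sides obeys
the free equation in each argument and decays at infinity. It is therefore
${\cal T}(\zeta,k)\,e^{-Qr}/2Q$, where $r$ is the separation in $x$. The
coefficient ${\cal T}$ is the transmission amplitude at imaginary
frequency, as used in Casimir calculations. We take it to be real, bounded
in $\zeta$, and even in $\zeta$ and $k$, as for a stable reciprocal
mirror. At real time separation $|t|<r$ the correlator is
\begin{equation}
\int_{-\infty}^\infty\frac{d\zeta}{4\pi Q}\,{\cal T}\,e^{-Qr-\zeta t}.
\end{equation}
The two null derivatives supply a factor $-(Q-\zeta)^2$, after which the
limit $t\to-r$ can be taken under the integral. The substitution
$p=Q-\zeta$ has $|d\zeta|/Q=dp/p$, so the connected correlator of $j$
across the mirror is $-\int_0^\infty dp\,p\,{\cal T}e^{-pr}/4\pi$.
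Averaging and subtracting (\ref{vac}) gives
\begin{equation}
\label{J}
J=\int_0^\infty dp\,\frac{p\,e^{-p\ell}}{(p+\gamma)^2}\,(1-{\cal T}),
\qquad
\zeta=\frac12\Bigl(\frac{\kappa^2}p-p\Bigr),\quad
Q=\frac12\Bigl(\frac{\kappa^2}p+p\Bigr).
\end{equation}
A mirror at rest with mass $\sigma$ per unit area has
$\langle\Pi\rangle=\sigma A$. Summing (\ref{second}) over modes, we find
\begin{equation}
\label{sigma}
\sigma\ge\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\;
\sup_{\gamma>0,\;0\le\alpha\le2/5}\;\frac\gamma{2\pi}
\Bigl(2\alpha J-\frac{17}{10}\,\alpha^2\Bigr).
\end{equation}
For a domain wall $\sigma$ is the tension, so this is a bound of the kind
asked for in \cite{MS}.

A weak mirror provides a check. Add $g\,\delta(x)\phi^2/2$ to the energy
density, so that $\ell\to0$ and $1-{\cal T}=g/2Q+O(g^2)$. With
$\gamma=\kappa$, (\ref{J}) gives $J=g/2\kappa$, and (\ref{second}) gives
$\langle\Pi_k\rangle\ge5g^2/(68\pi\kappa)$ at leading order. We can also
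compute $\langle\Pi_k\rangle$ directly. In first order perturbation
theory, the state on the null plane contains pairs with amplitude of
modulus $g/[4\pi\sqrt{pp'}(\omega_p+\omega_{p'})]$, where
$\omega_p=(p+\kappa^2/p)/2$. Hence
\begin{equation}
\langle\Pi_k\rangle=\frac{g^2}{8\pi^2}\int_0^\infty\!\!\int_0^\infty
\frac{pp'\,dp\,dp'}{(p+p')(pp'+\kappa^2)^2}=\frac{g^2}{32\kappa}.
\end{equation}
The bound captures about three quarters of the true value.

\subsection{Weight and buoyancy without thermal equilibrium}
\label{ratio}

Let $\phi$ be massless. Choose $\ell$ large enough that the mirror fits in
a slab of that thickness and is opaque at wave numbers below $1/\ell$. By
this we mean that ${\cal T}\le\epsilon$ for $Q\le1/\ell$, with
$0\le\epsilon<1$, and that ${\cal T}\le1$
elsewhere.\footnote{For a potential barrier without bound states this
follows from opacity at real frequencies. The amplitude is then analytic
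and bounded by one in the upper half plane of the normal wave number $q$.
Suppose its modulus is at most $\epsilon^2$ for real $|q|\le1/\ell$. That
interval has harmonic measure at least $1/2$ as seen from $q=iQ$ with
$Q\le1/\ell$, so the modulus there is at most $\epsilon$.}

Set $\gamma=1/5\ell$. If $|k|\le3/5\ell$, then $Q\le1/\ell$ throughout
$1/5\le p\ell\le9/5$. Keeping only this range in (\ref{J}) and using
$e^{-z}\ge(2-z)/e$, we get
\begin{equation}
J\ge\frac{1-\epsilon}e\int_{1/5}^{9/5}dz\,\frac{z(2-z)}{(z+1/5)^2}
=\frac{1-\epsilon}e\Bigl(\frac{12}5\ln5-\frac{62}{25}\Bigr)
>\frac{1-\epsilon}2 .
\end{equation}
With $\alpha=5(1-\epsilon)/17$, each such mode contributes at least
$(1-\epsilon)^2/(68\pi\ell)$ to (\ref{sigma}). For $d>1$ it follows that
\begin{equation}
\label{tension}
\sigma\ge\frac{(1-\epsilon)^2}{68\pi\,\ell^{\,d}}\,
\frac{V_{d-2}}{d-1}\Bigl(\frac3{10\pi}\Bigr)^{d-1},
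\end{equation}
where $V_{d-2}$ is the volume of the unit $(d-2)$-sphere. For $d=3$ the
right side is $9(1-\epsilon)^2/(6800\pi^2\ell^3)$.

To compare with \cite{MS}, we adopt for this paragraph their estimates of
the two forces. The weight per unit area is $\sigma a$. The buoyancy per
unit area is at most the fluid pressure, which for $d=3$ is
$P=\pi^2T^4/90=a^4/1440\pi^2$. Then
\begin{equation}
\label{bw}
\frac{\rm buoyancy}{\rm weight}\le\frac{P}{\sigma a}
<\frac{0.53\,(a\ell)^3}{(1-\epsilon)^2}.
\end{equation}
Both $P$ and the bound on $\sigma$ add over reflected species, so their
number does not matter. The conditional bound of \cite{MS} is the constant
$\pi^2/180\zeta(3)=0.0456$, derived for mirrors much thinner than a
thermal wavelength. At $\epsilon=0$, (\ref{bw}) is smaller than this for
$a\ell\le0.44$, and it tends to zero in the thin limit. In general
dimension it falls as $(a\ell)^d$. We have counted only the ground state
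mass of the mirror, and any heat it absorbs adds to the weight.

For a perfect mirror the fluid estimate can be dispensed with, because
(\ref{second}) holds in every state. Let the floor of an accelerating box
lie between the hyperbolas $\sqrt{x^2-t^2}=R_\pm$. Its proper thickness is
$\ell_0=R_+-R_-$, and its midplane has acceleration $a=2/(R_++R_-)$. On
the null plane $t+x=e^{a\tau}/a$ it occupies an interval of $x$ of length
exactly $\ell=\ell_0e^{-a\tau}$. Call the floor perfect for a transverse
mode if it leaves that mode uncorrelated between its two sides. Then
(\ref{vac}), with $\gamma=1/5\ell$, gives
\[
J=\tfrac65\,e^{1/5}\,{\rm E}_1(1/5)-1>0.79,
\]
where ${\rm E}_1(1/5)=1.2226\ldots$ is the exponential integral. Taking
$\alpha=2/5$ in (\ref{second}) gives
$\langle\Pi_k\rangle>e^{a\tau}/90\ell_0$. If the floor is perfect for $n$
modes, the argument that led from (\ref{grow}) to (\ref{main}) gives
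\begin{equation}
\label{perfect}
F\ge\frac{n\,a}{90\,\ell_0}.
\end{equation}
This is the net force with all buoyancy included, and it holds for any
thickness. A mirror of zero thickness, or one that is perfect for
infinitely many modes, cannot be kept accelerating by a finite force. The
ideal mirror of finite mass that appears in the paradox does not exist in
these theories.

\section{Black Holes and the Entropy Balance}
\label{BH}

In the analysis of \cite{UW}, a box of thermal radiation released at its
floating point produces no net entropy. Marolf and Sorkin redid the
calculation without floating and found
$\delta S=(F_{box}-F_{rad})/T$, a difference of free energies. They could
not establish its sign once the atmosphere is dominated by boxes, because
their fluid description may fail there.

The sign has since been understood \cite{MMR,Casini,Wall12}. Near the
horizon of a large black hole, the exterior is the Rindler wedge $x>|t|$.
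Suppose the box falls in and the exterior returns to the vacuum. The
horizon entropy rises by $2\pi$ times the boost energy absorbed, and the
exterior loses its excess entropy over the vacuum. The difference
$\delta S$ is the relative entropy of the initial state with respect to
the vacuum on the wedge, which is nonnegative. We take this identification
from those papers and add a quantitative margin.

Let $W_h$ be the wedge $x+t>0$, $x-t>2h$, which is obtained from $W_0$ by
a null translation generated by $\Pi$. Let $S(h)$ be the relative entropy
on $W_h$, so that $\delta S=S(0)$. We use a result of Ceyhan and Faulkner
(Lemma 1 and Corollary 1 of \cite{CF}), conjectured in \cite{Wall17}. It
applies to theories whose vacuum is thermal with respect to boosts.

\begin{quotation}
\noindent
Let $\psi$ be a unit vector in the vacuum sector with finite
$\langle\Pi\rangle$ and finite relative entropies on $W_0$ and on its
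complement. Then $S(h)$ is finite and Lipschitz continuous. Wherever it is
differentiable, $-S'(h)=2\pi\inf\langle\psi'|\Pi|\psi'\rangle$. The
infimum is over a family of unit vectors $\psi'$, each of which agrees
with $\psi$ on all observables in $W_h$.
\end{quotation}

Let $\psi$ describe the box at its release, momentarily at rest at $t=0$.
Suppose the tests defining $m_*$, together with their displaced copies,
lie in $W_{h_0}$ for some $h_0>0$. For $h\le h_0$, every $\psi'$ gives the
same $\Delta_i$ as $\psi$. Inequality (\ref{first}) applied to $\psi'$
then gives $-S'(h)\ge2\pi m_*$. Integrating from $0$ to $h_0$ and using
$S(h_0)\ge0$, we find
\begin{equation}
\label{dS}
\delta S\ge2\pi h_0\,m_* .
\end{equation}
If the tests occupy a small range of heights and times near a proper
distance $R$ from the horizon, then $h_0\approx R/2$. The right side is
then about $m_*/2T$, where $T=1/2\pi R$ is the local temperature.

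Thus dropping a wide box from a given height produces entropy at least in
proportion to its area, whatever it contains. The marginal case of
\cite{UW} does not occur once the walls are counted. The composition of
the atmosphere plays no part in (\ref{dS}).

\section{Discussion}
\label{disc}

We have shown that no box floats on Unruh radiation, for any kind of
mirror and in any local relativistic field theory with positive energy. A
box that can be distinguished from its surroundings carries a minimum null
momentum in its own frame. Acceleration makes this momentum grow
exponentially, and something has to supply it. For canonical scalar fields
we also located a part of this inertia. A mirror removes vacuum
correlations between its two sides, and doing so costs the mass
(\ref{sigma}) even at zero temperature. The conjecture of \cite{MS} on
internal degrees of freedom is neither proved nor refuted here, but the
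resolution of the paradox no longer depends on it.

Positivity of energy cannot be dropped. A bubble wall in a false vacuum
does accelerate forever \cite{Coleman}, and $\Pi$ measured relative to the
false vacuum is unbounded below. Marolf and Sorkin expected
self-acceleration to signal such an instability. Inequality (\ref{life})
makes that expectation a theorem: an intact box that outlasts it is
incompatible with $\Pi\ge0$.

The results have three limitations. First, (\ref{life}) and (\ref{main})
concern a box that follows a definite trajectory to within the resolution
of the tests, as it does in the paradox. They apply to each member of a
statistical mixture of such motions, but we have not treated coherent
superpositions of widely different trajectories. Second, the explicit
bounds of sections \ref{mass} and \ref{ratio} were derived for canonical
scalars, and their constants are not optimal. Photons, fermions and
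derivative couplings are covered by (\ref{main}), but we have not
expressed $m_*$ in terms of their transmission amplitudes. Third, our
application to black holes uses the Rindler approximation. It does not
decide whether a light sail can hover on the Hawking flux far from the
horizon, where the black hole supplies real momentum.

\end{document}
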